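\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\AGaL}{\mathrm{A}\Gamma\mathrm{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\ASL}{\mathrm{ASL}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\wr}{\mathbin{\mathrm{wr}}}

\begin{document}

\title[Explicit hypergraphs for primitive groups]{Primitive groups and edge-transitive hypergraphs: a proof by explicit edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

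\begin{abstract}
Spiga proved that, apart from the alternating groups and sixteen groups of degree at most ten, every finite primitive group is the automorphism group of an edge-transitive hypergraph. We give a simpler proof, in which a few explicit edges replace the estimates and the computer searches of the original argument.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{hypergraph} on a finite set $\Omega$ is a family of subsets of $\Omega$, its \textit{edges}. It is \textit{edge-transitive} when the edges form a single orbit of its automorphism group. We call $G\leq\Sym(\Omega)$ \textit{realisable} if it is the full automorphism group of such a hypergraph, that is, if $G=\Aut(\Omega,\Delta^G)$ for some $\Delta\subseteq\Omega$.

Babai and Cameron~\cite{BC} showed that only finitely many primitive groups, other than the alternating groups, fail to be realisable. Spiga~\cite{Spiga} then found the exceptions. The purpose of this paper is to give a simpler proof of his theorem.

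\begin{theorem}[Spiga]\label{main}
A finite primitive group $G\neq\Alt(\Omega)$ on $\Omega$ is realisable or appears in Table~$\ref{table1}$.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|r|l|}\hline
Degree&Groups\\\hline
$5$&$C_5$, $\AGL_1(5)$\\
$6$&$\PGL_2(5)$\\
$7$&$C_7$, $C_7\rtimes C_3$\\
$8$&$\AGL_1(8)$, $\AGaL_1(8)$, $\PSL_2(7)$\\
$9$&$C_3^2\rtimes C_4$, $\AGL_1(9)$, $C_3^2\rtimes Q_8$, $\ASL_2(3)$, $\PSL_2(8)$, $\PGaL_2(8)$\\
$10$&$\PSL_2(9)$, $\PGL_2(9)$\\\hline
\end{tabular}
\caption{The exceptions in Theorem~\ref{main}}\label{table1}
\end{table}

The proofs in~\cite{BC,Spiga} look for a set whose stabiliser is trivial in \emph{every} maximal overgroup of $G$. When there is only one such overgroup, a theorem of Seress~\cite{Seress} almost always supplies the set. The difficulty comes from the groups with several maximal overgroups, above all wreath products. In~\cite{Spiga} these overgroups are counted, the number of subsets that each of them fails to move freely is estimated, and the degrees that escape the estimates (up to $625$) are searched by computer.

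We do not count overgroups. When $G$ preserves a Cartesian decomposition, we write down an edge $\Delta$ such that the decomposition can be read off from the hypergraph $\Delta^G$. After that only one overgroup matters. With at least three factors, $\Delta$ is a hyperplane with a few errors, which a majority vote corrects; this argument is elementary and does not depend on the O'Nan--Scott type. With two factors, $\Delta$ is a staircase, and the rows and columns are recognised from a variance. The majority vote also deals with the infinite families of almost simple groups having several maximal overgroups. Counting is left for three degrees only, where the crudest bound is enough.

Several ingredients are borrowed. The use of sets with trivial stabiliser comes from~\cite{BC} and from Dalla Volta and Siemons~\cite{DVS}, who treat hypergraphs that need not be edge-transitive and who also use orbit equivalence in small degrees. Lemma~\ref{unique} is a variant of~\cite[Lemma~2.2]{Spiga}, and we follow~\cite{Spiga} in applying it through the work of Aschbacher and of Liebeck, Praeger and Saxl. The count in Theorem~\ref{AS} is that of Cameron, Neumann and Saxl~\cite{CNS}. The device of first making $G$ the normaliser of its socle in the automorphism group, used in Section~\ref{secHA}, is familiar from Cayley graphs~\cite{Godsil}, and majority decoding is of course taken from coding theory.

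Like the original proof, ours depends on the Classification of the Finite Simple Groups through the results listed in Section~\ref{quoted}. Some of these were obtained with the help of a computer, but no further machine computation is needed.

\subsection{Notation}
Throughout, $n=|\Omega|$. A primitive group is \textit{proper} if it does not contain $\Alt(\Omega)$. By an \textit{overgroup} of a proper primitive group $G$ we always mean a proper primitive group containing $G$. We write $\M(G)$ for the set of maximal overgroups. A \textit{minimal overgroup} is minimal among the overgroups different from $G$. The set-wise stabiliser of $\Delta$ in $M$ is $M_\Delta$, and $\Delta$ is \textit{regular} for $M$ if $M_\Delta=1$.

The group $G$ \textit{preserves a Cartesian decomposition with $\ell$ factors} if $\Omega$ can be identified with $\Gamma^\ell$, where $|\Gamma|\geq5$ and $\ell\geq2$, so that $G\leq\Sym(\Gamma)\wr\Sym(\ell)$ in product action. The eight O'Nan--Scott types have their usual names, as in~\cite{Spiga}.

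Once $G$ and $\Delta$ have been specified, $A$ stands for $\Aut(\Omega,\Delta^G)$.

\subsection{Quoted results}\label{quoted}
We use freely the classification of the $2$-transitive groups, the list of primitive groups of degree at most $32$, and standard facts on small simple groups and the Golay code; see~\cite{BL,Atlas,DM}. We also need three theorems.

\begin{theorem}[{\cite{Seress}; see also~\cite[Section~2]{DVS}}]\label{seress}
Let $G$ be a proper primitive group.
\begin{enumerate}
\item[(a)] If $G$ has no regular set, then it lies in one of the following groups, in its natural $2$-transitive action: $\AGL_1(5)$, $\AGL_1(7)$, $\AGL_2(3)$, $\AGL_d(2)$ with $3\leq d\leq5$, $\PGaL_2(q)$ with $5\leq q\leq16$, $\PGaL_3(q)$ with $q\leq4$, $\PSL_4(2)$, $M_{11}$, $M_{12}$, $\Aut(M_{22})$, $M_{23}$, $M_{24}$.
\item[(b)] If a strictly larger subgroup of $\Sym(\Omega)$ has the same orbits as $G$ on the subsets of $\Omega$, then $G$ is in Table~$\ref{table1}$.
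\end{enumerate}
\end{theorem}

We call the primitive subgroups of the groups in (a) \textit{small}. If $G$ is not small, then each of its overgroups has a regular set.

\begin{theorem}[{\cite[Propositions~5.1, 7.1, 8.1]{Pra}, \cite{Asch1}}]\label{inclusion}
Let $G$ be a proper primitive group.
\begin{enumerate}
\item[(a)] If $G$ has type HS or SD, then $|\M(G)|=1$.
\item[(b)] Suppose that $\soc(H)^2\leq G\leq H\wr\Sym(2)$ in product action on $\Gamma^2$, where $H$ is primitive on $\Gamma$ of type HS, SD or AS and preserves no Cartesian decomposition. Then $|\M(G)|=1$ or $(\soc(H),|\Gamma|)=(\PSL_2(7),8)$.
\item[(c)] Suppose that $G$ has type HA and socle $V$, and let $K\nleq\AGL(V)$ be an overgroup. Then $V=V_1\times\cdots\times V_\ell$, with $\ell\geq1$ and subgroups $V_i$ of the same order $m\geq5$, and $K$ preserves this decomposition. Moreover $\soc(K)=T^\ell$ acts coordinate-wise, $T$ is simple and $2$-transitive of degree $m$, and $T=\Alt(m)$ unless $m$ is prime.
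\end{enumerate}
\end{theorem}

For the last clause see also~\cite{Li}. (The group $\PSU_4(2)$ of degree $27$ does not occur as $T$, because its elementary abelian subgroups of order $27$ are intransitive.)

\begin{theorem}[\cite{Asch,BPS,LPS}]\label{asch}
Let $G$ be a proper primitive group of type AS, with socle $T$ and with $|\M(G)|>1$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $(T,n)=(\PSL_2(7),8)$.
\item[(b)] $G=\PSL_2(q)$ and $(q,U,n)$ is $(11,M_{12},12)$, $(23,M_{24},24)$ or $(17,\Sp_8(2),136)$. Here $\M(G)$ consists of $\PGL_2(q)$ and two copies of $U$, and $G$ is maximal in all three.
\item[(c)] $(T,U,n)$ is $(\PSL_3(4),\PSU_4(3),280)$ or $(\mathrm{G}_2(3),\mathrm{P}\Omega_7(3),3159)$. Here $\M(G)$ consists of at most four groups, each with socle $T$ or $U$.
\item[(d)] $\Omega$ is the set of $2$-subsets of a set $\Gamma$ on which $G$ acts $2$-transitively, and $(T,|\Gamma|)$ is $(\PSL_2(11),11)$, $(HS,176)$, $(\Sz(2^k),4^k+1)$ or $(\PSL_2(2^k),2^k+1)$, with $k\geq3$.
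\end{enumerate}
\end{theorem}

For groups preserving no Cartesian decomposition this is~\cite[Theorem~A]{Asch}. The other groups of type AS have socle $\Alt(6)$, $M_{12}$ or $\Sp_4(2^k)$, and by~\cite{LPS} each of their overgroups normalises $T$ or preserves a Cartesian decomposition. Since $T$ preserves only one decomposition~\cite[Theorem~6.1]{BPS}, they have $|\M(G)|=1$.

The family $\PSL_2(2^k)$ in (d) is absent from Aschbacher's theorem as reproduced in~\cite{LMPS,Spiga}, but it has to be allowed for. These groups lie both in $\Sym(2^k+1)$ and in $\Sp_{2k}(2)$; for instance, $\PSL_2(8)$ of degree $36$ lies in $\Sym(9)$ and in $\Sp_6(2)$. Adding the family only weakens the statement that we quote, and our treatment of (d) needs no information on $\M(G)$.

\section{Basic lemmas}

Let $G$ be a proper primitive group and let $\Delta\subseteq\Omega$. Since $\Alt(\Omega)$ and $\Sym(\Omega)$ have the same orbits on subsets, $A$ is either $\Sym(\Omega)$ or an overgroup of $G$. Every group $H$ between $G$ and $A$ satisfies $\Delta^H=\Delta^G$, that is, $H=H_\Delta G$. In particular,
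\begin{equation}\label{frattini}
G\leq M\ \text{ and }\ M_\Delta\leq G\quad\Longrightarrow\quad A\cap M=G.
\end{equation}

\begin{lemma}\label{chain}
If $G$ has at most one minimal overgroup, then $G$ is realisable or in Table~$\ref{table1}$.
\end{lemma}
\begin{proof}
Let $H$ be the minimal overgroup, or $\Sym(\Omega)$ if there is none. If $G$ is not in Table~\ref{table1}, Theorem~\ref{seress}(b) gives $\Delta$ with $\Delta^H\neq\Delta^G$. Then $H\nleq A$, and so $A=G$.
\end{proof}

\begin{lemma}\label{unique}
Suppose that $\M(G)=\{M\}$ and that $M_\Delta\leq G$ for some $\Delta$. Then $G$ is realisable or in Table~$\ref{table1}$. In particular, $G$ is realisable if $|\M(G)|=1$ and $G$ is not small.
\end{lemma}
\begin{proof}
Either $A\leq M$ or $A=\Sym(\Omega)$. By~\eqref{frattini}, in the first case $A=G$, and in the second case $G=M$ and Lemma~\ref{chain} applies. For the last assertion, note that the groups in Table~\ref{table1} are small.
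\end{proof}

The next lemma lets us alter a set $B$ in a few points without losing the structure $B^G$.

\begin{lemma}\label{decode}
Let $B,\Delta\subseteq\Omega$ and $t=|B\sd\Delta|$. Suppose that distinct members of $B^G$ differ in more than $4t$ points, and that every orbit of $G_B$ on $\Omega$ has more than $2t$ points. Then $A$ preserves $B^G$.
\end{lemma}
\begin{proof}
By the triangle inequality, $|\Delta^g\sd\Delta^h|\leq2t$ if and only if $B^g=B^h$. So ``differing in at most $2t$ points'' is an $A$-invariant equivalence relation on the edges, and the class of $\Delta$ is $\Delta^{G_B}$. For $\omega\in\Omega$, the proportion of $g\in G_B$ with $\omega\in B\sd\Delta^g=(B\sd\Delta)^g$ is at most $t/|\omega^{G_B}|<1/2$. Hence $B$ is the set of points lying in more than half of the edges of this class. The same rule, applied to all classes, produces $B^G$, and the rule is $A$-invariant.
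\end{proof}

\section{Primitive groups preserving a Cartesian decomposition}

In this section $\Omega=\Gamma^\ell$, $m=|\Gamma|\geq5$, and $G$ is a primitive subgroup of $W=\Sym(\Gamma)\wr\Sym(\ell)$. A \textit{hyperplane} is a subset obtained by prescribing one coordinate. Two hyperplanes are disjoint exactly when they prescribe different values of the same coordinate, so $W$ is the group of all permutations preserving the set of hyperplanes.

By primitivity, $G$ is transitive on the $\ell$ coordinates. The kernel $K$ of this action is non-trivial, as $m^\ell$ does not divide $\ell!$, and so $K$ is transitive on $\Omega$. Therefore $G$ is transitive on hyperplanes. Moreover, for a hyperplane $B$ and a point $\omega$,
\begin{equation}\label{long}
|\omega^{G_B}|\geq|K_B|/|K_\omega|=m^{\ell-1}.
\end{equation}

\begin{theorem}\label{three}
If $\ell\geq3$, then $G$ is realisable.
\end{theorem}
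\begin{proof}
Write $\Gamma=\{0,\ldots,m-1\}$ and let $B$ consist of the points with first coordinate $0$. Obtain $\Delta$ from $B$ by adding the points
\[
a_i=(i,i,\ldots,i)\quad(1\leq i\leq m-1),\qquad b_i=(i,i+1,\ldots,i+1)\quad(1\leq i\leq m-2)
\]
and removing the points
\[
c_j=(0,\underbrace{1,\ldots,1}_{j},0,\ldots,0)\quad(1\leq j\leq\ell-2).
\]
Thus $t=|B\sd\Delta|=2m+\ell-5$. Distinct hyperplanes differ in at least $2(m-1)m^{\ell-2}$ points. This exceeds $4t$: for $\ell=3$ the inequality reads $m>4$, and it persists as $\ell$ grows. In particular $m^{\ell-1}>2t$. By~\eqref{long} and Lemma~\ref{decode}, $A\leq W$. By~\eqref{frattini}, it remains to show that $W_\Delta=1$.

Let $w=(h_1,\ldots,h_\ell)\sigma\in W_\Delta$. Then $w$ fixes $B$, the only hyperplane within distance $t$ of $\Delta$. So $\sigma$ fixes the first coordinate, and $w$ preserves $\Delta\setminus B$ and $B\setminus\Delta$. Join two points of $\Delta\setminus B$ in red if they agree in the first coordinate, and in blue if they agree in all the others. This gives the path $a_1,b_1,a_2,\ldots,b_{m-2},a_{m-1}$, which begins in red and ends in blue. Hence $w$ fixes every $a_i$, and so $h_1=\cdots=h_\ell=1$. Finally, the points $c_j$ have different numbers of non-zero entries, so $\sigma$ fixes each of them, and $\sigma=1$.
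\end{proof}

\begin{theorem}\label{two}
Let $\ell=2$. If $G$ has rank $3$, or if $G$ has type HA and $m$ is prime, then $G$ is realisable.
\end{theorem}
\begin{proof}
Write $\Gamma=\{1,\ldots,m\}$, call the hyperplanes rows and columns, and set
\[
\Delta=\{(i,j)\mid i+j\leq m\}\cup\{(3,m)\}.
\]
The numbers of points of $\Delta$ in the rows and in the columns are, respectively,
\[
m-1,\ m-2,\ m-2,\ m-4,\ \ldots,\ 0\qquad\text{and}\qquad m-1,\ m-2,\ \ldots,\ 2,\ 1,\ 1.
\]
So an element of $W_\Delta$ cannot exchange rows with columns; it fixes the first $m-2$ columns, and every row except possibly the second and third. Column $m-2$ distinguishes these two rows, and then row $1$ distinguishes the last two columns. Thus $W_\Delta=1$, and it suffices to prove that $A\leq W$.

For an $m$-subset $L$ of $\Omega$, let $v(L)$ be the variance of $|L\cap E|$, where $E$ is a uniformly random edge. The mean is $|\Delta|/m$, so
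\begin{equation}\label{var}
v(L)=\sum_{\alpha,\beta\in L}\Pr(\alpha,\beta\in E)-|\Delta|^2/m^2 .
\end{equation}
The function $v$ is $A$-invariant. Call $L$ \textit{heavy} if $v(L)>m^2/16$. Rows and columns are heavy: as $G$ permutes them transitively, their variance is that of the $2m$ numbers displayed above, namely
\[
\frac{1}{2m}\left(\frac{(m-1)m(2m-1)}{3}+2m-4\right)-\left(\frac{m-1}{2}+\frac1m\right)^2=\frac{m^2-1}{12}-\frac1m-\frac1{m^2}>\frac{m^2}{16}.
\]
On the other hand, put $\rho=|\Delta|/m^2$. Averaging~\eqref{var} over the blocks of any $2$-design on $\Omega$ with block size $m$ gives the hypergeometric variance
\begin{equation}\label{design}
\rho(1-\rho)\frac{m^2}{m+1}\leq\frac{m^2}{4(m+1)}.
\end{equation}
So the $A$-orbit of a row is not a $2$-design, and $A$ is not $2$-transitive. If $G$ has rank $3$, it follows that $A$ has the same orbitals as $G$. Then $A$ preserves the relation of lying in a common row or column, and $A\leq W$.

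Suppose now that $m$ is prime and $G$ has socle $V=\F_m^2$. As $|V|$ is odd, the rows and the columns are block systems for $V$, and hence are two of the $m+1$ parallel classes of lines in the affine plane $V$. The function $v$ is constant on each class, and by~\eqref{design} its $m+1$ values have sum at most $m^2/4$. So at most three classes are heavy. A third heavy class would be fixed by $G$, contrary to primitivity. Thus the rows and columns are the only heavy lines. If $A\leq\AGL(V)$, this gives $A\leq W$.

Otherwise, by Theorem~\ref{inclusion}(c), $A$ preserves a decomposition $V=V_1\times V_2$ and is transitive on the pairs of points that differ in both of the corresponding coordinates. By~\eqref{var}, $v$ takes a single value on the $m-1\geq4$ classes parallel to neither $V_1$ nor $V_2$, so none of these is heavy. Hence the cosets of $V_1$ and $V_2$ are the rows and columns, and again $A\leq W$.
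\end{proof}

\section{Primitive groups of HS, SD, HC, CD, TW and PA type}

\begin{theorem}\label{six}
Let $G$ be primitive, not small, and not of type AS or HA. Then $G$ is realisable.
\end{theorem}
\begin{proof}
For the types HS and SD, apply Theorem~\ref{inclusion}(a) and Lemma~\ref{unique}. By Theorem~\ref{three}, we may assume that $G$ preserves no Cartesian decomposition with three or more factors. This excludes the type TW, where there are at least six factors. For the types HC, CD and PA it gives $\soc(H)^2\leq G\leq H\wr\Sym(2)$, with $H$ primitive of type HS, SD or AS. The group $H$ preserves no Cartesian decomposition, since otherwise $G$ would preserve one with at least four factors. By Theorem~\ref{inclusion}(b), either Lemma~\ref{unique} applies or $\soc(H)$ is $2$-transitive. In the latter case $G$ has rank $3$ and Theorem~\ref{two} applies.
\end{proof}

\section{Primitive groups of AS type}

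\begin{lemma}\label{pairs}
The primitive groups in Theorem~$\ref{asch}(d)$ are realisable.
\end{lemma}
\begin{proof}
Put $m=|\Gamma|\geq9$ and regard subsets of $\Omega$ as graphs on $\Gamma$. For distinct $\gamma_0,\ldots,\gamma_4\in\Gamma$, let $B$ be the star of all pairs containing $\gamma_0$, and let $\Delta$ be the union of $B$ and the path $\gamma_1\gamma_2\gamma_3\gamma_4$.

We apply Lemma~\ref{decode} with $t=3$. Distinct stars differ in $2(m-2)>12$ pairs. An orbit $\omega^{G_B}\neq B$ of $G_B=G_{\gamma_0}$ is a regular graph on $m-1$ vertices. It is not a matching, for then $G_B\cap G_\omega$ would have index $m(m-1)/2$ in $G$, giving $G_\omega<G_B<G$. So all orbits of $G_B$ have length at least $m-1>6$. Therefore $A$ permutes the stars, that is, $A\leq\Sym(\Gamma)$.

The $\Alt(\Gamma)$-orbit of $\Delta$ has length $m(m-1)(m-2)(m-3)(m-4)/2>|G|$, so $\Alt(\Gamma)\nleq A$. We now use the classification of the $2$-transitive groups. If $T=HS$, it gives $A=G$. If $T=\PSL_2(11)$, it gives $A=G$ or $A=M_{11}$. In $M_{11}$ only the identity fixes five points, so the second option would give $12=|A:G|\leq|A_\Delta|\leq2$.

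In the remaining cases it gives $A\leq M=\Aut(T)$, and we choose the $\gamma_i$ so that $M_\Delta=1$. Here $\Gamma$ is the projective line or the Suzuki ovoid over $\F_{2^k}$, $|M:T|=k$, and only the identity of $T$ fixes three points. Take $\gamma_0,\gamma_2,\gamma_3$ defined over $\F_2$. Their point-wise stabiliser in $M$ is the group of the $k$ field automorphisms. Take $\gamma_1$ defined over no proper subfield. At most $k$ elements of $M$ fix $\gamma_0$ and exchange $\gamma_2$ with $\gamma_3$. As $m>k+4$, we can take $\gamma_4$ different from the images of $\gamma_1$ under these elements. An element of $M_\Delta$ fixes $\gamma_0$ and cannot reverse the path, so it fixes every $\gamma_i$ and is trivial. By~\eqref{frattini}, $A=G$.
\end{proof}

\begin{theorem}\label{AS}
Let $G$ be a proper primitive group of type AS which is not small. Then $G$ is realisable.
\end{theorem}
\begin{proof}
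By Lemmas~\ref{unique} and~\ref{pairs}, we may assume that $|\M(G)|>1$ and that $G$ is as in Theorem~\ref{asch}(b) or (c), with $n\in\{136,280,3159\}$. By~\cite[Theorem~2]{LieSax}, a non-identity element of a primitive group moves at least $n/3$ points, unless the socle is a power of an alternating group. So a non-identity element of a member of $\M(G)$ has at most $5n/6$ cycles, and fixes a proportion at most $2^{-n/6}$ of all subsets.

If $n\geq280$, the members of $\M(G)$ have order less than $2^{34}$, and $4\cdot2^{34}<2^{n/6}$. Hence some $\Delta$ is regular for all of them. If $n=136$, pick $h_M\in M\setminus G$ for each of the three groups $M\in\M(G)$. As $3|G|=7344<2^{n/6}$, some $\Delta$ is fixed by no element of the cosets $h_MG$. Then $h_M\notin A$, while $G$ is maximal in $M$. In both cases $A\cap M=G$ for every $M\in\M(G)$. Since $G\notin\M(G)$, this forces $A=G$.
\end{proof}

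\section{Primitive groups of HA type}\label{secHA}

In this section $G$ has type HA and socle $V$, and $N=\AGL(V)$ is the normaliser of $V$ in $\Sym(\Omega)$. The first lemma applies whether or not $G$ is small.

\begin{lemma}\label{prime}
If $n=p\geq11$ is prime, then $G$ is realisable.
\end{lemma}
\begin{proof}
Let $\Delta=\{0,1,3\}\subseteq\F_p$. It is not an arithmetic progression, so no involution of $N$ fixes it; and $3^2-3+1\neq0$, so no element of order $3$ fixes it. Hence $A\cap N=G$, and there are $|G|\leq p(p-1)<\binom p3$ edges. Suppose that $A\neq G$. Then $A$ is almost simple and $2$-transitive, but not $3$-homogeneous. Thus either $A=\PSL_2(11)$ and $p=11$, or $\soc(A)=\PSL_d(q)$ with $d\geq3$ and $p=(q^d-1)/(q-1)$.

Consider the second case, and let $f$ be the degree of $\F_q$ over its prime field. The group $G$ normalises a Singer cycle, so $|G|\leq pdf$. The edges are all the collinear triples or all the triangles, so $|G|\geq p(p-1)(q-1)/6$. Therefore $q^d-q\leq6df$. As $p\geq11$ is prime, this forces $(q,d)=(2,5)$, and equality holds, so $\Delta$ is a line. Identify $\Omega$ with $\F_{32}^*$ by $i\mapsto\theta^i$, for a suitable generator $\theta$. Then $1+\theta+\theta^3=0$, which is impossible because $\theta$ has degree $5$ over $\F_2$.

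In the first case $G=C_{11}\rtimes C_5$, and we choose another edge. The minimal overgroups of $G$ are $N$ and two copies of $\PSL_2(11)$. On $4$-subsets, $G$ has six orbits, each of length $55$. Two of them are $N$-invariant, since $11\binom52=110$ of these subsets are fixed by an involution of $N$. Each copy of $\PSL_2(11)$ preserves just one, as its orbits on $4$-subsets have lengths $55$, $110$ and $165$. Any of the remaining orbits has automorphism group $G$.
\end{proof}

\begin{theorem}\label{HA}
Let $G$ be a proper primitive group of type HA which is not small. Then $G$ is realisable.
\end{theorem}
\begin{proof}
By Lemma~\ref{prime}, Theorem~\ref{three} and Lemma~\ref{unique}, we may assume that $n$ is not prime, that $G$ preserves no Cartesian decomposition with three or more factors, and that some overgroup is not contained in $N$. Every such overgroup has $\ell=2$ in Theorem~\ref{inclusion}(c). In particular $G$ is not $2$-transitive, so $G\neq N$.

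Let $\Delta$ be regular for $N$. Then $A\cap N=G$, and so $A\neq\Sym(\Omega)$. If $A\neq G$, then $A\nleq N$, so $A$ preserves a decomposition $V_1\times V_2$ and has socle $T\times T$. If $|V_1|$ is prime, Theorem~\ref{two} applies. Otherwise $T$ is alternating, and $\ASL(V_i)$ is a $2$-transitive group of even permutations of $V_i$. Then $G=A\cap N$ contains $\ASL(V_1)\times\ASL(V_2)$. So $G$ has rank $3$, and Theorem~\ref{two} applies again.
\end{proof}

\section{Small primitive groups}

We begin with degree $16$, where there are twenty small groups.

\begin{lemma}\label{sixteen}
Every primitive subgroup of $\AGL_4(2)$ is realisable.
\end{lemma}
\begin{proof}
Write $G=V\rtimes H$ and identify $\GL(V)$ with $\Alt(8)$, acting on the letters $1,\ldots,8$. Let $L$ be the stabiliser of $X=\{1,\ldots,5\}$ and $Y=\{6,7,8\}$. Up to relabelling, the twenty irreducible groups $H$ are:
\begin{enumerate}
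\item $\Alt(X)\times\Alt(Y)$, $\Alt(7)$, $\Alt(8)$, and the groups $\PGL_2(5)$, $\Sym(3)\wr\Sym(2)$, $\Sym(6)$ with orbits of lengths $6$ and $2$;
\item $L$, its subgroup $\Sym(5)$, and six soluble subgroups of $L$ containing a $5$-cycle;
\item $C_3^2\rtimes C_4$, $\PSL_2(5)$, $\Alt(6)$, with orbits $\{1,\ldots,6\}$, $\{7\}$, $\{8\}$;
\item $C_3\times\Sym(3)$, $\Sym(3)\times\Sym(3)$, with orbits $\{1,2,3\}$, $\{4,5,6\}$, $\{7,8\}$;
\item $\Alt(X)$.
\end{enumerate}
By Theorem~\ref{inclusion}(c), the overgroups of $G$ are the groups $V\rtimes K$ with $K\geq H$. In case (1) they form a chain and Lemma~\ref{chain} applies. In the other cases, given $\Delta$, let $S$ be the image of $\AGL(V)_\Delta$ in $\GL(V)$. If $V\rtimes K\leq A$, then
\begin{equation}\label{KS}
K=(K\cap S)H.
\end{equation}
It suffices to find $\Delta$ for which~\eqref{KS} forces $K=H$. Moving $\Delta$ by $\GL(V)$, we may replace $S$ by any conjugate.

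First let $\Delta$ be the union of two complementary $2$-dimensional subspaces. Then $S=\GL_2(2)\wr\Sym(2)$ has order $72$ and is the normaliser of a Sylow $3$-subgroup. In $\Alt(8)$ this is the stabiliser of an unordered pair $\Phi$ of disjoint triples, which we may choose freely, and~\eqref{KS} says that $\Phi^K=\Phi^H$. For a letter $x$, let $f(x)$ be the proportion of the members of $\Phi^H$ that omit $x$. Then $K$ preserves $f$.

In case (2) take $\Phi=\{126,347\}$. Then $f=1/5$ on $X$ and nowhere else, so $K\leq L$. Also $L\cap S=\langle s\rangle$, where $s=(1\,3\,2\,4)(6\,7)$. If $H$ is insoluble, label $Y$ so that $s\in H$; then $K=H$. If $H$ is soluble, label $X$ so that its normal Sylow $5$-subgroup is $P=\langle(1\,2\,3\,4\,5)\rangle$. As $|K:H|\leq4$, Sylow's theorem gives $P\unlhd K$. But $s^2=(1\,2)(3\,4)$ does not normalise $P$. So $K\cap S=1$ and $K=H$.

In case (3) take $\Phi=\{123,457\}$. On the three orbits of $H$ the values of $f$ are $1/6$, $0$, $1$, so $K\leq\Alt(6)$. The two smaller groups are maximal in $\Alt(6)$ and, unlike $\Alt(6)$, are intransitive on the triples in $\{1,\ldots,6\}$. Hence $K=H$.

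In case (4) take $\Phi=\{145,267\}$. The values of $f$ are $1/3$, $0$, $1/2$, so $K$ has the same orbits as $H$. The only non-identity permutation preserving these orbits and $\Phi$ is $(4\,5)$, which is odd. Hence $K=H$.

In case (5) take instead $\Delta=\{0,e_1,e_2,e_1+e_2,e_3,e_4\}$, for a basis $e_1,\ldots,e_4$. The only affine dependence in $\Delta$ involves the first four points, and no non-zero translation fixes $\Delta$, so $S\cong\Sym(4)\times\Sym(2)$. The normal subgroup $C_2^3$ of $S$ acts trivially on $U=\langle e_1,e_2,e_3+e_4\rangle$, and so is the group of all transvections with axis $U$. The stabiliser of $U$ acts on the letters as $\AGL_3(2)$, with these transvections as translations, and $\GL_3(2)$ has one class of subgroups $\Sym(3)$. Therefore $S$ is the symmetry group of a cube whose vertices are the letters. Place the cube so that $Y$ is a scalene triangle, formed by an edge, a face diagonal and a long diagonal. Then $L\cap S$ fixes $Y$ point-wise, so $L\cap S\leq H$.

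Suppose that~\eqref{KS} holds for some $K>H$, which we may take minimal. By the above, $K\nleq L$. The $K$-conjugates of $H$ then generate an alternating group on more than five letters, so $K=\Alt(X\cup\{y\})$ for some $y\in Y$. By~\eqref{KS}, $K\cap S$ is transitive on six letters. But it fixes a vertex of the cube, so its orbits have length at most $3$, a contradiction.
\end{proof}

\begin{theorem}\label{small}
Every small primitive group is realisable or in Table~$\ref{table1}$.
\end{theorem}
\begin{proof}
We go through the primitive subgroups of the groups in Theorem~\ref{seress}(a), omitting those in Table~\ref{table1} and those covered by Lemmas~\ref{prime} and~\ref{sixteen}. Most of the others are in Table~\ref{table2}. The overgroups of such a group are the group itself and the later terms of its chain (see Theorems~\ref{inclusion}(c) and~\ref{asch}, and~\cite{Atlas}), so Lemma~\ref{chain} applies. Four cases remain.

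\begin{table}[ht]
\begin{tabular}{|r|l|}\hline
Degree&Chains\\\hline
$5$, $6$&$D_{10}<\AGL_1(5)$;\quad $\PSL_2(5)<\PGL_2(5)$\\
$7$, $8$&$D_{14}<\AGL_1(7)$;\quad $\PSL_3(2)$;\quad $\PGL_2(7)$;\quad $\AGL_3(2)$\\
$9$&$C_3^2\rtimes D_8<\AGaL_1(9)<\AGL_2(3)$\\
$10$&$\Sym(5)<\Sym(6)<\PGaL_2(9)$;\quad $M_{10}<\PGaL_2(9)$\\
$11$&$\PSL_2(11)<M_{11}$\\
$12$&$M_{11}<M_{12}$;\quad $\PGL_2(11)$\\
$13$, $14$&$\PSL_3(3)$;\quad $\PSL_2(13)<\PGL_2(13)$\\
$15$&$\Sym(6)<\PSL_4(2)$;\quad $\Alt(7)<\PSL_4(2)$\\
$17$&$\PSL_2(16)<\PSL_2(16).2<\PGaL_2(16)$\\
$22$, $23$, $24$&$M_{22}<\Aut(M_{22})$;\quad $M_{23}$;\quad $M_{24}$\\
$32$&$\AGL_1(32)<\AGaL_1(32)<\AGL_5(2)$\\\hline
\end{tabular}
\caption{Small groups whose overgroups form a chain}\label{table2}
\end{table}

\smallskip
\textit{$G=\Alt(m)$ on $2$-subsets, with $m\in\{5,6\}$.} The unique maximal overgroup is $\PGaL_2(9)$ or $\PSL_4(2)\cong\Alt(8)$, so the minimal overgroups are $\Sym(m)$ and copies of $\Alt(m+1)$. Let $\Delta$ be a pentagon. Its stabiliser in $\Sym(m)$ is $D_{10}\leq G$, so $\Sym(m)\nleq A$ and there are $6$ or $36$ edges. The subgroups of index $6$ in $\Alt(6)$ are transitive on the ten points, and $\Alt(7)$ has no subgroup of index $36$. Hence $\Alt(m+1)\nleq A$, and $A=G$.

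\smallskip
\textit{$G=\PSL_2(11)$ and $n=12$.} Here $G$ is the even part of $\PGL_2(11)$. Identify $\Omega$ with $\mathbb{Z}/12\mathbb{Z}$ so that the maps $x\mapsto\pm x+a$ form a maximal dihedral subgroup $D$ of $\PGL_2(11)$, and let $\Delta=\{0,1,4,5,8,9\}$. Then $D_\Delta$ has order $6$ and is generated by the even permutations $x\mapsto x+4$ and $x\mapsto1-x$. A subgroup of $\PGL_2(11)$ containing $x\mapsto x+4$ either lies in $D$ or contains a subgroup $\Alt(4)$ of $G$. The latter is transitive, since point stabilisers in $G$ have order $55$. So the stabiliser of $\Delta$ in $\PGL_2(11)$ is $D_\Delta\leq G$. Thus $\PGL_2(11)\nleq A$ and there are $110$ edges. The orbits of $M_{12}$ on $6$-subsets have lengths $132$ and $792$, so $A=G$ by Theorem~\ref{asch}(b).

\smallskip
\textit{$G=\PSL_2(23)$ and $n=24$.} Let $\Delta=\{\infty,0,1,5\}$. Its cross-ratio is neither harmonic nor equianharmonic, so its stabiliser in $\PGL_2(23)$ is the four-group generated by $x\mapsto5/x$ and $x\mapsto(x-5)/(x-1)$. The determinants $-5=8^2$ and $4$ are squares, so this stabiliser lies in $G$ and $\PGL_2(23)\nleq A$. In particular not every $4$-subset is an edge, so $A$ contains no copy of $M_{24}$. Again $A=G$ by Theorem~\ref{asch}(b).

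\smallskip
\textit{$\soc(G)=\PSL_3(4)$ and $n=21$.} The unique maximal overgroup is $M=\PGaL_3(4)$. By Lemma~\ref{unique}, it suffices to find $\Delta$ with $M_\Delta\leq\PSL_3(4)$. Recall that $M$ and $\PSL_3(4)$ are the set-wise and point-wise stabilisers in $M_{24}$ of any three points, acting on the other $21$. Take a dodecad $D$, distinct points $a,b\in D$ and a point $c\notin D$, and set $\Delta=D\sd\{a,b,c\}$. Exactly two octads meet $D$ in $\{a,b\}$, and they cut the complement of $D$ into two $6$-sets $\Lambda\ni c$ and $\Lambda'$. The Golay code has minimum distance $8$, so the stabiliser of $\Delta$ in $M_{24}$ fixes $D$. It therefore fixes each of the sets $\{a,b\}$, $\Lambda\setminus\{c\}$ and $\Lambda'$, all of which are disjoint from $\Delta$. Choosing the three points one from each of these sets, we obtain $M_\Delta\leq\PSL_3(4)$.
\end{proof}

\section{Concluding remarks}

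It remains only to collect the cases.

\begin{proof}[Proof of Theorem~$\ref{main}$]
The group $\Sym(\Omega)$ is realised by the single edge $\Omega$, so let $G$ be proper. If $G$ is small, use Theorem~\ref{small}. Otherwise use Theorem~\ref{six}, \ref{AS} or~\ref{HA}, according to the type of $G$.
\end{proof}

Babai and Cameron~\cite{BC} ask whether the Classification can be avoided in their theorem. Theorem~\ref{three} proves realisability without it, in every degree, for the primitive groups preserving a Cartesian decomposition with at least three factors. We do not know an equally elementary argument that covers all decompositions with two factors.

\end{document}
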